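\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par\nobreak}

\begin{document}

\title[Full deautonomisation of symplectic mappings]{Full deautonomisation of symplectic mappings with a space of initial conditions}
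\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study birational mappings that have a space of initial conditions and preserve a $2$-form, without assuming integrability.
First we classify the nonintegrable mappings of the plane of this kind: their parameters lie in an additive, multiplicative or elliptic group and evolve linearly.
This proves the conjecture of Stokes, Mase, Willox and Grammaticos on the existence of sufficient deautonomisations.
Next we show that a symplectic mapping of the plane with a space of initial conditions, unbounded degree growth and coefficients rational in $n$ is a discrete Painlev\'e equation, unless a change of coordinates makes its coefficients periodic.
No assumption on the entropy is needed.
Finally, for log-canonical forms, we construct the full deautonomisation in every dimension and give a formula for the dynamical degree.
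\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A nonautonomous mapping of the plane is a sequence $(\varphi_n)_{n\in\Z}$ of birational maps of $\PP^2$ over $\C$.
Its dynamical degree is
\[
	\lambda=\lim_{n\to\infty}\deg(\varphi_{n-1}\circ\cdots\circ\varphi_0)^{1/n},
\]
and the mapping is called integrable when the algebraic entropy $\log\lambda$ vanishes \cite{entropy}.

Many discrete Painlev\'e equations were found by letting the coefficients of a mapping depend on $n$ and requiring singularity confinement \cite{sc}.
The geometric form of this requirement is the existence of a space of initial conditions.
It does not imply integrability, as Hietarinta and Viallet discovered \cite{hv}.
If integrability is assumed in addition, one is led to Sakai's list \cite{sakai}.

\begin{theorem}[Mase \cite{mase}]\label{thm:mase}
A mapping of the plane with a space of initial conditions, unbounded degree growth and $\lambda=1$ is a discrete Painlev\'e equation.
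\end{theorem}

The case $\lambda>1$ was left unclassified in \cite{mase}.
Yet this is the case one has to understand in order to use confinement as a test.
It was observed in \cite{justification, redemption} that the conditions which confinement imposes on the coefficients seem to contain the value of $\lambda$.
The resulting method is called full deautonomisation.

\begin{example}[see \cite{smwg}]\label{ex:first}
The mapping $x_{n+1}+x_{n-1}=1/x_n^{2m}$ has the confined singularity pattern $\{0,\infty^{2m},0\}$ and dynamical degree $m+\sqrt{m^2-1}$.
If the numerator is replaced by $a_n$, the pattern survives when $a_{n+2}=a_n$, which says nothing about $\lambda$.
For
\[
	x_{n+1}+x_{n-1}=\frac{1}{x_n^{2m}}+\frac{b_n}{x_n},
\]
on the other hand, the condition is $b_{n+2}-2mb_{n+1}+b_n=0$, and $\lambda$ is the largest characteristic root.
Note also that a nonzero $b_n$ can be rational in $n$ only if $m=1$, which is the Painlev\'e case.
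\end{example}

The example raises three questions.
Do extra terms such as $b_n/x_n$ always exist?
Is a confining mapping that depends rationally on $n$, in an essential way, always integrable?
And does any of this hold for mappings of higher order?

Stokes, Mase, Willox and Grammaticos \cite{smwg} studied the first question for mappings that preserve a rational $2$-form.
They showed that the method yields $\lambda$ whenever the deautonomisation is \emph{sufficient}, meaning that its period map is injective on a suitable sublattice.
They announced the existence of sufficient deautonomisations for six classes of three-point mappings.
They conjectured it for every mapping whose space of initial conditions has an effective anticanonical divisor.
In higher order, deautonomisation is understood for cluster mappings \cite{honeinoue, bgm}, and has been explored in other examples \cite{trouble, lyness}.

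In this paper we treat all three questions for mappings that preserve a $2$-form.
\textsection\ref{sec:prelim} fixes the definitions and recalls what we need from \cite{mase}.

In \textsection\ref{sec:plane} we prove the conjecture (Theorem~\ref{thm:deauto}), with no restriction on the singularities or multiplicities of the anticanonical divisor.
The family that we construct also gives a classification of the nonintegrable mappings (Corollary~\ref{cor:class}).

In \textsection\ref{sec:rigid} we answer the second question (Theorem~\ref{thm:rigid}).
Suppose that the coefficients are rational in $n$, elliptic in $n$, or rational in $q^n$ where $q$ is not an algebraic unit.
Then the hypothesis $\lambda=1$ can be dropped from Theorem~\ref{thm:mase}, unless the dependence on $n$ can be made periodic.
In this class, therefore, the Hietarinta-Viallet phenomenon is essentially autonomous.

\textsection\ref{sec:higher} deals with mappings of any dimension that preserve a log-canonical symplectic form.
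We prove that the full deautonomisation exists and that its confinement conditions are monomial.
Together with the tropicalization of the mapping, these conditions determine $\lambda$ (Theorem~\ref{thm:higher}).
The mapping is not assumed to be a composition of mutations.

\section{Spaces of initial conditions and invariant forms}\label{sec:prelim}

A \emph{marked surface} is a composition of blow-ups $Y=Y_r\to\cdots\to Y_0=\PP^2$.
Its geometric basis $e=(e_0,\dots,e_r)$ consists of the total transforms of a line and of the exceptional curves.
We use this basis to identify $\Pic Y$ with $\Lambda=\Z^{1,r}$, and we write $K=-3e_0+e_1+\dots+e_r$.
By the Riemann-Roch theorem and Serre duality,
\begin{equation}\label{eq:rr}
	F^2-K\cdot F\ge0,\quad F\cdot e_0\ge0\quad\Longrightarrow\quad F\text{ is effective}
\end{equation}
on every marked surface.

An \emph{equation} $(X,\sigma)$ is a marked surface $X$ with a Cremona isometry $\sigma$, that is, an isometry of $\Lambda$ preserving $K$ and the set of effective classes.
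Each $\sigma^ne$ is then a geometric basis.
It defines a morphism $\pi_n\colon X\to\PP^2$, and the associated mapping is $\pi_{n+1}\circ\pi_n^{-1}$.

\begin{definition}
Two mappings $(\varphi_n)$ and $(\varphi'_n)$ are \emph{equivalent} if $h_{n+1}\circ\varphi_n=\varphi'_n\circ h_n$ for birational maps $h_n$ of bounded degree.
A mapping \emph{has a space of initial conditions} if it is equivalent to the mapping of an equation.
It is \emph{symplectic} if $\varphi_n^*\omega_{n+1}=\omega_n$ for nonzero rational $2$-forms $\omega_n$ of bounded degree.
\end{definition}

For instance, $x_{n+1}+x_{n-1}=R_n(x_n)$ and $x_{n+1}x_{n-1}=R_n(x_n)$ are symplectic.
So is every autonomous mapping that multiplies a rational $2$-form by a constant.

\begin{proposition}[{\cite[\textsection\textsection2--4]{mase}}]\label{prop:facts}
Let $(X,\sigma)$ be an equation.
\begin{itemize}
\item[(1)] The $n$-th iterate has degree $\sigma^ne_0\cdot e_0$, and $\sigma$ permutes the irreducible curves of negative self-intersection.
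\item[(2)] If $\lambda>1$, then $\sigma$ is diagonalizable and $\lambda^{-n}\sigma^ne_0$ converges to a nonzero nef class $v$ with $\sigma v=\lambda v$ and $K\cdot v=0$.
The intersection form is negative definite on $v^\perp\cap\Lambda$.
\item[(3)] If $\lambda>1$, the equation can be contracted to an equivalent one that is \emph{minimal}, which means that no exceptional curve of the first kind is orthogonal to $v$.
\end{itemize}
\end{proposition}

The first assertion of the next lemma is due to \cite{smwg}.
We include a proof in our setting.

\begin{lemma}\label{lem:anti}
Let $(X,\sigma)$ be an equation with $\lambda>1$.
If it is minimal and symplectic, then $-K$ is effective.
Whenever $D\in|-K|$, the components of $D$ are permuted by $\sigma$.
\end{lemma}

\begin{proof}
The form $\omega=\pi_n^*\omega_n$ does not depend on $n$.
Write $\operatorname{div}\omega=Z-D$ with $Z,D$ effective and without common components.
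For a component $C$ of $Z+D$, the numbers $C\cdot\sigma^ne_0=\deg\pi_{n*}C$ are bounded, so $C\cdot v=0$.
If $Z\ne0$, then $K\cdot Z=Z^2-Z\cdot D<0$.
Some component $C$ of $Z$ then has $K\cdot C<0$ and $C^2<0$, which contradicts minimality.

Now let $D\in|-K|$.
Its components are orthogonal to $v$, because $v$ is nef and $K\cdot v=0$.
The irreducible curves orthogonal to $v$ are permuted by $\sigma$, and their classes are linearly independent by negative definiteness.
Thus $D$ is the only anticanonical divisor supported on them, and $\sigma$ preserves it.
\end{proof}

\section{Full deautonomisation of mappings of the plane}\label{sec:plane}

Let $X$ be a marked surface and let $D\in|-K_X|$, regarded as a scheme.
We have $H^0(\OO_D)=\C$ and $H^1(\OO_D)\cong H^2(X,K)=\C$.
Hence the group $J=\Pic^0D$ of line bundles of degree zero on every component is $\C$, $\C^*$ or an elliptic curve.
We write it additively.
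Let $\rho_X\colon\Lambda\to\Pic D$ be the restriction map, let $Q\subset\Lambda$ be the span of the components of $D$, and put
\[
	G=\Hom(\Lambda,J),\qquad P=\rho_X+G\subset\Hom(\Lambda,\Pic D).
\]
If an isometry $\sigma$ permutes the classes of the components, then $\widetilde P=\bigcup_nP\sigma^n$ is a finite union of cosets of $G$.

\begin{theorem}\label{thm:deauto}
Let $(X,\sigma)$ be an equation, and suppose that $\sigma$ permutes the classes of the components of $D\in|-K_X|$.
There are a smooth family of marked surfaces $Y_\rho$ $(\rho\in\widetilde P)$, each containing $D$ as an anticanonical divisor, and a birational map $\psi_\rho$ of $\PP^2$ with coefficients rational in $\rho$, such that:
\begin{itemize}
\item[(1)] $Y_{\rho_X}=X$, and the mapping of $(X,\sigma)$ is $(\psi_{\rho_X\sigma^n})_n$.
\item[(2)] For very general $\rho\in P$, $\sigma$ is a Cremona isometry of $Y_\rho$, and the mapping of $(Y_\rho,\sigma)$ is $(\psi_{\rho\sigma^n})_n$.
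\item[(3)] The periods of $Y_\rho$ are the values $\rho(F)$, $F\in Q^\perp$, and they are nonconstant functions on $P$ for all $F\neq0$.
They evolve by the linear rule $\rho_{n+1}=\rho_n\sigma$.
If $\lambda>1$, then $\lambda$ is the largest eigenvalue of $\sigma$ on $Q^\perp$.
\end{itemize}
\end{theorem}

When $\lambda>1$, the hypothesis holds for every anticanonical divisor by Lemma~\ref{lem:anti}.
By (3), the period map of the family is injective on the whole of $Q^\perp$, so the deautonomisation is sufficient.
Taking $\sigma=f^*$ for an automorphism $f$ of $X$, we obtain the conjecture of \cite{smwg}.

By a \emph{$D$-surface} we mean a marked surface $Y$ with an embedding $\iota\colon D\to Y$ as an anticanonical divisor.
We put $\rho_Y=\iota^*\colon\Lambda\to\Pic D$.
The theorem rests on the following Torelli theorem.

\begin{proposition}\label{prop:torelli}
Every $\rho\in P$ equals $\rho_Y$ for a $D$-surface $Y=Y_\rho$, unique up to a unique isomorphism.
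These surfaces form a smooth projective family over $P$.
\end{proposition}

For irreducible cubics such statements are classical (see \cite{mcmullen}), and for cycles of rational curves they are due to Looijenga and to Gross, Hacking and Keel \cite{looijenga, ghk1}.
Restriction to a possibly nonreduced anticanonical curve, and translations on such a curve, are used in the closely related work of Harbourne and Rains \cite{harbourne, rains1, rains2}.
We give a complete proof of the version that we need.

\begin{lemma}\label{lem:translate}
Let $Y$ be a $D$-surface and $a\in J$.
Composing $\iota$ with a suitable automorphism of $D$ changes $\rho_Y(F)$ into $\rho_Y(F)+(F\cdot K)a$ for all $F\in\Lambda$.
\end{lemma}

\begin{proof}
Let $\omega$ be a $2$-form with divisor $-D$.
Locally $\omega=\mu_i/f_i$, where $\mu_i$ is a holomorphic volume form.
Define a vector field $\nu_i$ by $\nu_i\lrcorner\,\mu_i=df_i$.
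It preserves both $f_i$ and $\mu_i$.
If $\mu_j=k_{ij}\mu_i$, then
\[
	(\nu_j-\nu_i)\lrcorner\,\omega=d\log k_{ij}.
\]
Thus $\nu_j-\nu_i$ is divisible by $f_i$, and the $\nu_i$ define a global derivation $\nu$ of $\OO_D$.
Let $t_s$ $(s\in\C)$ be its flow.
The flow preserves the residue of $\omega$, which spans the dual of $H^1(\OO_D)$.
Hence it acts trivially on $H^1(\OO_D)$.

Let $g_{jk}$ be transition functions of $F$.
The derivative of $t_s^*\rho_Y(F)$ is the class of $\nu(\log g_{jk})$ in $H^1(\OO_D)$, and it does not depend on $s$.
Its image in $H^2(Y,K)$ is represented by
\[
	(\nu_j-\nu_i)(\log g_{jk})\,\omega=d\log g_{jk}\wedge d\log k_{ij}.
\]
This is the cup product of the Chern classes of $F$ and $K$, up to a fixed nonzero factor.
The lemma follows because $\exp\colon H^1(\OO_D)\to J$ is surjective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torelli}]\leavevmode
\step{Step 1}
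We prove existence by induction on $r$.
For $r=0$ it follows from Lemma~\ref{lem:translate}, since $J$ is divisible.

Let $\epsilon\colon X\to X^-$ be the last blow-up, with center $p$ and exceptional curve $E$.
Put $D^-=\epsilon_*D$.
Then $D=\epsilon^*D^--E$, so $p\in D^-$ and $\epsilon$ maps $D$ to $D^-$.
The map $H^1(\OO_{D^-})\to H^1(\OO_D)$ is the isomorphism $H^2(X^-,K)\to H^2(X,K)$.
Therefore $\epsilon^*\colon\Pic^0D^-\to J$ is surjective.

Let $\rho\in P$.
As $e_r\cdot K=-1$, Lemma~\ref{lem:translate} allows us to assume that $\rho(e_r)=\rho_X(e_r)$.
On $\Pic X^-$ we can write $\rho=\epsilon^*\rho^-$, where $\rho^--\rho_{X^-}$ takes values in $\Pic^0D^-$.
By induction, $\rho^-$ comes from a $D^-$-surface $Y^-$.

There is an isomorphism of analytic germs $(X^-,p)\cong(Y^-,p)$ that is the identity on $D^-$.
This is clear if $D^-$ is smooth at $p$.
Otherwise, restrict local coordinates of $X^-$ to $D^-$ and lift them to $Y^-$; the lifts are coordinates because the three cotangent spaces coincide.
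Let $Y$ be the blow-up of $Y^-$ at $p$, with the anticanonical divisor given by the total transform of $D^-$ minus the exceptional curve.
Over a neighborhood of $p$, the isomorphism of germs identifies this divisor with $D$ and matches the restrictions of $\OO(E)$ with their canonical sections.
Away from $p$, both divisors are $D^-\setminus\{p\}$.
These identifications glue and are algebraic by GAGA.
Hence $\rho_Y=\rho$.

\step{Step 2}
We recover the maps $f_i\colon D\to Y_i$ from $\rho=\rho_Y$, one after another.
We use the sequence
\[
	0\to\OO_Y(K+F)\to\OO_Y(F)\to\rho(F)\to0,
\]
together with $H^j(Y,K+F)=H^j(Y_i,K_{Y_i}+F)$ for $F$ pulled back from $Y_i$.

For $F=e_0$ we get $H^0(Y,e_0)=H^0(D,\rho(e_0))$.
So $f_0$ is given by the complete linear system of $\rho(e_0)$.

Suppose that $f_{i-1}$ is known.
Since $K+e_i$ has no cohomology, $H^0(D,\rho(e_i))$ is spanned by the restriction of the canonical section $s$ of $e_i$.
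The zero set of $s$ on $D$ is nonempty because $e_i\cdot D=1$.
Its image under $f_{i-1}$ is the center of the $i$-th blow-up.
This determines $Y_i$.

Choose a sufficiently ample $A$ on $Y_{i-1}$, so that $M=A-e_i$ is very ample on $Y_i$ and has no higher cohomology.
We claim that
\[
	s\colon H^0(D,\rho(M))\to H^0(D,\rho(A))
\]
is injective.
By Kodaira vanishing, the source is $H^0(M)/H^0(K+M)$.
Let $\theta$ be the equation of $D$, and let $u\in H^0(M)$ satisfy $su=\theta w$ with $w\in H^0(K+A)$.
Since $(K+A)\cdot e_i=-1$, the exceptional curve is a fixed component of $|K+A|$ on $Y_i$.
So $s$ divides $w$, and $\theta$ divides $u$, as claimed.

Now $su$ runs over the sections of $A$ on $Y_{i-1}$ that vanish at the center.
The map $f_i$ is given by the uniquely defined quotients $f_{i-1}^*(su)/s$.
This proves uniqueness.

\step{Step 3}
Step~2 can be carried out over $P$, using a Poincar\'e bundle on $D\times\Pic D$.
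By Step~1, all the spaces of sections involved have constant dimension on $P$.
They therefore form vector bundles compatible with base change.
The $i$-th centers form a closed subset that is proper and bijective over the smooth variety $P$, hence a section, which we blow up.
Multiplication by $s$ is injective on each fiber, so division by $s$ is a morphism of vector bundles.
Thus $f_i$ is a morphism on $D\times P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deauto}]\leavevmode
\step{Step 1}
Apply Proposition~\ref{prop:torelli} to $X$ with the bases $\sigma^ne$.
This gives the surfaces $Y_\rho$ over $\widetilde P$.
Choose a rational frame of the vector bundle with fibers $H^0(D,\rho(e_0))$ that is a basis at each point $\rho_X\sigma^n$.
This fixes coordinates on the planes.

If $\sigma e$ is a geometric basis on $Y_\rho$, then $Y_\rho$ with this basis is a $D$-surface with restriction map $\rho\sigma$.
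We thus have a unique isomorphism $Y_\rho\to Y_{\rho\sigma}$, which induces a birational map $\psi_\rho$ of the plane.
It is given by the three sections of $\sigma e_0$ that restrict to the chosen basis of $H^0(D,\rho\sigma(e_0))$.
At such a point, $\sigma e_0$ has no higher cohomology and restriction to $D$ is bijective on its sections.
Both conditions are open, so the coefficients of $\psi_\rho$ are regular functions nearby.
This proves (1).

\step{Step 2}
For very general $\rho\in P$ we have $\rho(F)\neq0$ for all nonzero $F\in Q^\perp$.
Then no curve on $Y_\rho$ is disjoint from $D$.
Let $C\subset Y_\rho$ be an irreducible curve.
We show that $\sigma^{\pm1}C$ is effective.

The components of $D$ have the same classes on $Y_\rho$ as on $X$, because $\rho-\rho_X\in G$.
This settles the case where $C$ is a component.
Otherwise $K\cdot C\le-1$, and the genus formula gives $C^2-K\cdot C\ge0$.
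By \eqref{eq:rr}, the class $C$ is effective on $X$.
So is $\sigma^{\pm1}C$, and therefore $\sigma^{\pm1}C\cdot e_0\ge0$.
By \eqref{eq:rr} again, $\sigma^{\pm1}C$ is effective on $Y_\rho$.
Together with Step~1, this proves (2).

\step{Step 3}
Let $\omega$ be the $2$-form on $Y=Y_\rho$ with divisor $-D$ and with a fixed residue on $D$.
A class $F\in Q^\perp$ lifts to $\gamma\in H^2(Y,D;\Z)=H_2(Y\setminus D,\Z)$.
The image of $\gamma$ in $H^2(\OO_Y(-D))\cong H^2(Y,K)=\C$ is $\int_\gamma\omega$.
Comparing the exponential sequences of $Y$ and $D$, we see that $\rho(F)$ is, up to a fixed sign, the exponential of this image in $H^1(\OO_D)\cong H^2(\OO_Y(-D))$.
So $\rho(F)$ is the period of $F$.
For $F\ne0$, evaluation at $F$ maps $G$ onto $J$, so the period is not constant.
Finally, if $\lambda>1$, then $v\in Q^\perp\otimes\R$.
This proves (3).
\end{proof}

\begin{remark}
All curves of self-intersection less than $-2$ lie in $D$, so they survive the deautonomisation.
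When $\lambda>1$, one can also keep the periodic $(-2)$-curves $C_i$ disjoint from $D$.
Let $N$ be the saturation of their span, and take $\rho$ very general in $\rho_X+\Hom(\Lambda/N,J)$.
Then $\rho(C_i)=0$, and $H^1(Y_\rho,K+C_i)=0$ by semicontinuity, so $C_i$ is effective on $Y_\rho$.
Any curve on $Y_\rho$ disjoint from $D$ has its class in $N$.
This class is effective on $X$ by semicontinuity, so it is a nonnegative combination of the $C_i$.
Hence Step~2 still applies, and $\lambda$ is still an eigenvalue on $Q^\perp/N$.
\end{remark}

Combining Proposition~\ref{prop:facts}, Lemma~\ref{lem:anti} and Theorem~\ref{thm:deauto}, we obtain the nonintegrable counterpart of Sakai's three types.

\begin{corollary}\label{cor:class}
Every nonintegrable symplectic mapping of the plane with a space of initial conditions is equivalent to a mapping $(\psi_{\rho\sigma^n})_n$.
On each residue class of $n$ modulo some integer, its coefficients are then rational functions of finitely many quantities
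\[
	z_n,\qquad\text{or}\qquad e^{z_n},\qquad\text{or}\qquad\wp(z_n),\ \wp'(z_n),
\]
according to the type of $J$.
Each $z_n$ has the form $\sum_jc_j\mu_j^n$, where the $\mu_j$ are the eigenvalues of $\sigma$.
\end{corollary}

\section{Mappings with rational or elliptic coefficients}\label{sec:rigid}

Let $B$ be $\C$, $\C^*$ or an elliptic curve, written additively, and let $\beta\in B$ have infinite order.
If $B=\C^*$, we assume that $\beta$ is not an algebraic unit; this excludes the solution $b_n=\lambda^n$ in Example~\ref{ex:first}.
We consider mappings
\begin{equation}\label{eq:tame}
	\varphi_n=\varphi(b_0+n\beta),
\end{equation}
where $\varphi(b)$ is a birational map whose coefficients are rational functions of $b\in B$.

\begin{theorem}\label{thm:rigid}
Suppose that the mapping \eqref{eq:tame} is symplectic, has a space of initial conditions and has unbounded degree growth.
Then it is equivalent to a discrete Painlev\'e equation or to a mapping with periodic coefficients.
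\end{theorem}

By Theorem~\ref{thm:mase}, only the case $\lambda>1$ has to be considered.
For the rest of this section, $(X,\sigma)$ is a minimal equation with $\lambda>1$ that is equivalent to \eqref{eq:tame}.
Lemma~\ref{lem:anti} provides $D$, and we keep the notation of \textsection\ref{sec:plane}.

The mapping now has two sets of parameters, $b_0+n\beta$ and $\rho_X\sigma^n$.
We first show that there is no algebraic relation between them.

\begin{lemma}\label{lem:disjoint}
There is $\ell>0$ with $P\sigma^\ell=P$ such that the Zariski closure of the points
\[
	\xi_k=(b_0+k\ell\beta,\ \rho_X\sigma^{k\ell})\in B\times P\qquad(k\in\Z)
\]
is $B\times Z$, with $Z$ irreducible.
\end{lemma}

\begin{proof}
The $\xi_k$ form an orbit of an automorphism.
After replacing $\ell$ by a multiple, their closure $\widetilde Z$ is therefore irreducible.
Let $Z$ be the closure of its image in $P$, and put $s=\sigma^\ell$.
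The group $\Pic D/J$ is free.
A splitting identifies $P$ with $G$ in such a way that $s$ acts by the group automorphism $x\mapsto xs$.
Let $x_k\in G$ correspond to $\rho_Xs^k$.

\step{Case: $J=\C$}
Let $H$ be the Zariski closure of the group generated by $(\ell\beta,s)$ in $B\times\operatorname{GL}(\Lambda\otimes\C)$.
It preserves $\widetilde Z$, so it is enough to show that $B\subset H$.
Suppose not.
Then $H$ maps with finite kernel onto a diagonalizable group, because $s$ is diagonalizable.
So the identity component of $H$ is a torus.
It maps onto $B$, which forces $B=\C^*$.
A power of the character $H\to B$ factors through the diagonalizable quotient.
Hence a power of $\beta$ is a product of integer powers of eigenvalues of $s$.
These eigenvalues are algebraic units, which is a contradiction.

\step{Case: $J\neq\C$}
We use the Mordell-Lang theorem \cite{mcquillan}: an irreducible subvariety of a complex semiabelian variety that meets a finitely generated subgroup in a dense set is a coset of an algebraic subgroup.
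By the Cayley-Hamilton theorem, the $x_k$ lie in a finitely generated subgroup of $G$.
So $Z=x_0+\Gamma$, with $\Gamma$ a connected subgroup invariant under $s$.

Since $s$ is diagonalizable, there is $p\in\Z[t]$ with $(s-1)p(s)=0$ and $p(1)\ne0$.
The differences $x_k-x_0$ are dense in $\Gamma$ and are killed by $p(s)$.
The kernel of $s-1$ on $\Gamma$ is thus killed by $p(1)$, and $s-1$ is an isogeny of $\Gamma$.
It follows that $Z$ contains a fixed point.
Its translates by the torsion points of $\Gamma$ are periodic and dense in $Z$.

If $\widetilde Z\ne B\times Z$, then the fibers of $\widetilde Z\to Z$ are finite and nonempty over a dense open set.
The fiber over a periodic point of this set is invariant under a nonzero multiple of $\beta$, which is impossible.
\end{proof}

The next lemma says that a long enough piece of the mapping determines the surface.

\begin{lemma}\label{lem:determine}
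For every $M$ there is $N$ with the following property.
Let $Y,Y'$ be marked surfaces with lattice $\Lambda$.
Suppose that for $0\le n\le N$ they have birational morphisms $\pi_n,\pi'_n$ to $\PP^2$ that pull a line back to $\sigma^ne_0$.
If a birational map $h\colon Y\dashrightarrow Y'$ satisfies $\deg(\pi'_n\circ h\circ\pi_n^{-1})\le M$ for $0\le n\le N$, then $h$ is an isomorphism.
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that $h^{-1}$ is a morphism.
If it is not, resolve it with as few blow-ups of $Y'$ as possible.
The last exceptional curve maps onto a curve $C\subset Y$, which is contracted by $h$ and has $K\cdot C\le-1$.

A curve contracted by a birational map of the plane of degree at most $M$ has degree at most $3M$.
Hence $0\le C\cdot\sigma^ne_0\le3M$ for $0\le n\le N$.
This integer sequence satisfies an invertible linear recurrence of order $r+1$.
If $N>(3M+1)^{r+1}+r$, two blocks of $r+1$ consecutive terms coincide, so the sequence is periodic.
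Thus $C\cdot v=0$ and $C^2<0$, and $C$ is an exceptional curve of the first kind.

By \eqref{eq:rr}, the class of $C$ is effective on $X$.
All its components on $X$ are orthogonal to the nef class $v$, and one of them has negative intersection with $K$.
This contradicts the minimality of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $M$ bound the degrees of the maps $h_n$ that give the equivalence between \eqref{eq:tame} and $(X,\sigma)$.
Take $N$ from Lemma~\ref{lem:determine} for the bound $M^2$, and take $\ell$ and $Z$ from Lemma~\ref{lem:disjoint}.
Put $\varphi^{(n)}(b)=\varphi(b+(n-1)\beta)\circ\cdots\circ\varphi(b)$.

Let $W$ be the set of $(b,\rho)\in B\times Z$ such that the factors of $\varphi^{(N)}(b)$ are defined and birational, and such that there exist
\begin{itemize}
\item birational morphisms $\pi_n\colon Y_\rho\to\PP^2$ pulling a line back to $\sigma^ne_0$, for $0\le n\le N$,
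\item a birational map $u\colon\PP^2\dashrightarrow Y_\rho$ with $\deg\bigl(\pi_n\circ u\circ\varphi^{(n)}(b)^{-1}\bigr)\le M$, for $0\le n\le N$.
\end{itemize}
All these maps have bounded degree, so $W$ is constructible by Chevalley's theorem.
The surface $Y_{\rho_X\sigma^{k\ell}}$ is $X$ with the basis $\sigma^{k\ell}e$, and the maps $h_{k\ell+n}$ show that $\xi_k\in W$.
By Lemma~\ref{lem:disjoint}, $W$ contains a dense open subset of $B\times Z$.
We can therefore fix a single $b$ such that $(b,\rho_X\sigma^{k\ell})\in W$ for infinitely many $k$.
Let $u_k\colon\PP^2\dashrightarrow X$ be the corresponding maps, and fix one such index $k_0$.

By Lemma~\ref{lem:determine}, $f_k=u_k\circ u_{k_0}^{-1}$ is an automorphism of $X$.
Moreover, the isometry $w_k=\sigma^{-k_0\ell}f_k^*\sigma^{k\ell}$ satisfies $0<w_ke_0\cdot e_0\le M^2$.
There are only finitely many such isometries of $\Lambda$, so $w_k=w_{k'}$ for some $k\ne k'$.
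Hence $\sigma^m=f^*$ for some $m>0$ and some automorphism $f$ of $X$.
We may then choose the morphisms $X\to\PP^2$ so that $\pi_{n+m}=\pi_n\circ f$, and $\pi_{n+1}\circ\pi_n^{-1}$ has period $m$ in $n$.
\end{proof}

\section{Mappings of higher order}\label{sec:higher}

Let $T=(\C^*)^d$, and let
\[
	\omega=\sum_{i<j}b_{ij}\,d\log x_i\wedge d\log x_j\qquad(b_{ij}\in\C)
\]
be nondegenerate.
In this section $\varphi$ is a birational map of $T$ with $\varphi^*\omega=\omega$.
A \emph{pseudo-isomorphism} is a birational map that is an isomorphism outside sets of codimension at least two on both sides.

\subsection{Spaces of initial conditions}

A vector $u\in\Z^d$ defines an invariant vector field on $T$ and a toric valuation $\ord_u$.
For primitive $u$, we write $D_u$ for the corresponding toric divisor.
These are exactly the divisors along which $\omega^{d/2}$ has a pole.
Hence
\[
	\ord_u\circ\,\varphi^*=\ord_{F(u)}
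\]
for a piecewise linear homeomorphism $F$ of $\R^d$ with $F(\Z^d)=\Z^d$.
We call $F$ the \emph{tropicalization} of $\varphi$.
Put $\|F\|=\sup_{|u|=1}|F(u)|$ and $\lambda_{\mathrm{trop}}=\lim\|F^n\|^{1/n}$.

Fix primitive vectors $u_1,\dots,u_m$ such that
\[
	u_j\lrcorner\,\omega=\kappa_j\,d\log y_j
\]
for primitive monomials $y_j$ and constants $\kappa_j$.
Repetitions are allowed, with the same $y_j$.
Take a smooth projective toric variety that contains the $D_{u_j}$, and on which every $y_j$ is a morphism to $\PP^1$.
For $c\in\mathcal C=(\C^*)^m$, blow up successively the subvarieties $\{y_j=c_j\}$ of the strict transforms of the $D_{u_j}$.
Let $X_c$ be the result, $E_j$ the total transforms of the exceptional divisors, $D$ the strict transform of the toric boundary, and $U_c=X_c\setminus D$.
This is the construction of \cite{ghk2}.
Up to pseudo-isomorphism, $U_c$ does not depend on the toric variety.

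Independent vectors $u_j$ give independent monomials $y_j$.
Locally, therefore, $X_c$ is a product of a smooth factor and of surfaces blown up at points of a boundary curve.
It follows that $X_c$ is smooth, that $D$ is an anticanonical divisor with simple normal crossings, and that $\omega$ is a nondegenerate logarithmic form on $(X_c,D)$.
We call the zero-dimensional strata of $D$ \emph{corners}.
Every stratum contains a corner, and the $E_j$ avoid the corners.

\begin{definition}
We call $U_c$ a \emph{space of initial conditions} for $\varphi$ if $\varphi$ is a pseudo-automorphism of $U_c$.
\end{definition}

This condition can be checked by the usual singularity analysis.
A singularity is a hypersurface of $T$ whose image under $\varphi$, as a divisorial valuation, is not a hypersurface of $T$.
It is confined if some later image is again a hypersurface of $T$.
The valuations in between form its pattern.

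\begin{proposition}
Suppose that all singularities of $\varphi$ are confined, and that the vector of orders of $x_1,\dots,x_d$ is primitive at each step of each pattern.
Then $\varphi$ has a space of initial conditions.
\end{proposition}

\begin{proof}
The maps $\varphi$ and $\varphi^{-1}$ have the same number of singularities, as one sees by counting units on the largest open subset of $T$ on which $\varphi$ is an open immersion into $T$.
So $\varphi$ permutes the set formed by the hypersurfaces of $T$ and the valuations in the patterns.

Let $E$ be a valuation in a pattern, with vector of orders $u$.
The form $\omega$ is regular and nondegenerate along $E$.
Thus $E$ has log discrepancy $1$ for the toric pair, and its center is a hypersurface $\{w=0\}$ of $D_u$ with $\ord_Ew=1$.
Since $u$ is primitive, $E$ is obtained by blowing up this hypersurface.
The residue of $\omega$ along $E$ vanishes, so the invariant form $u\lrcorner\,\omega$ vanishes on the center.
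The center is therefore a translate of a subtorus, of the form required above.
\end{proof}

Scalings of the variables $x_i$ act on $\mathcal C$.
Let $\mathcal A$ be the quotient torus, with a given point $c^0$ as origin, and put
\[
	t_j=\kappa_j\log(c_j/c_j^0).
\]
Scalings move $(t_j)$ by the vectors $(\omega(u_j,u))_j$, $u\in\C^d$.
These vectors are also the linear relations among the $E_j$ in $\Pic U_c\otimes\C$.
Hence $(t_j)\mapsto\sum t_jE_j$ identifies the Lie algebra of $\mathcal A$ with $\Pic U_c\otimes\C$.

\begin{theorem}\label{thm:higher}
Let $U=U_{c^0}$ be a space of initial conditions for $\varphi$, and let $\Phi=\varphi^*$ on $\Pic U\otimes\C$.
On a Zariski neighborhood of $c^0$, there are a morphism $\tau$ to $\mathcal C$ fixing $c^0$ and an algebraic family of pseudo-isomorphisms
\[
	\varphi_c\colon U_c\dashrightarrow U_{\tau(c)},\qquad\varphi_c^*\omega=\omega,\qquad\varphi_{c^0}=\varphi,
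\]
such that:
\begin{itemize}
\item[(1)] $\tau$ induces the automorphism of the torus $\mathcal A$ with linear part $\Phi^{-1}$.
\item[(2)] The nonautonomous mapping obtained by composing the $\varphi_c$, up to scalings, along a very general orbit in $\mathcal A$ has the same degree sequence as $\varphi$.
\item[(3)] The dynamical degree is the maximum of $\lambda_{\mathrm{trop}}$ and the spectral radius of $\Phi$.
\end{itemize}
\end{theorem}

Thus the confinement conditions are the linear recurrence $t^{(n)}=\Phi\,t^{(n+1)}$ for the logarithms of the parameters.
A nontrivial Jordan block of $\Phi$ with eigenvalue $1$ produces parameters proportional to powers of $q^n$, as in the $q$-Painlev\'e equations.

\subsection{Deformation of the mapping}

In the plane, an isomorphism of surfaces deforms together with the surfaces.
For $d>2$, the difficulty is that $\varphi$ has indeterminacy, and the linear system defining it may have higher cohomology.
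We shall cut $\varphi$ into flips and carry one deformation across all of them.
Deforming a birational map together with a symplectic structure is an idea of Huybrechts and Namikawa \cite{huybrechts, namikawa}.
The deformations that we use are the twistor deformations of Kaledin \cite{kaledin}; see also \cite{hitchin}.

\begin{lemma}\label{lem:ks}
Contraction with $\omega$ identifies $H^1(X_c,T_{X_c}(-\log D))$ with $\Pic U_c\otimes\C$.
Up to a fixed constant, the Kodaira-Spencer class of $\partial/\partial t_j$ is $E_j$.
In particular, the family $(X_c,D)$ is versal at every point.
\end{lemma}

\begin{proof}
We have $T_{X_c}(-\log D)\cong\Omega^1(\log D)$.
Since $X_c$ and the components of $D$ are rational, the residue sequence gives $H^1(\Omega^1(\log D))=\Pic U_c\otimes\C$.

Pull $\omega$ back from $T$ to the total space of the family.
It has a logarithmic pole along the $j$-th exceptional divisor, with residue $dt_j$.
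If $g_j$ are local equations of these divisors, then $\omega-\sum d\log g_j\wedge dt_j$ has poles only along $D$, and they are logarithmic.
Let $\xi$ be a local lift of $\partial/\partial t_j$ tangent to $D$.
On the fiber, $\xi\lrcorner\,\omega+d\log g_j$ is then a section of $\Omega^1(\log D)$.
Taking differences on overlaps gives the Kodaira-Spencer class.
Finally, a family over a smooth base with surjective Kodaira-Spencer map is versal.
\end{proof}

\begin{lemma}\label{lem:flips}
One can choose two toric varieties so that the corresponding models $X,X'$ of $X_{c^0}$ dominate $\PP^d$, and $\varphi\colon X\dashrightarrow X'$ is a composition of flips
\[
	X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k=X'
\]
that are isomorphisms near the corners.
The $X_i$ are normal, projective and $\Q$-factorial, with $H^2(X_i,\OO)=0$.
The $i$-th flip is an isomorphism on an open set $V_i$ whose complements have codimension at least two, and $H^1(V_i,\OO)=0$ in the analytic topology.
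\end{lemma}

\begin{proof}\leavevmode
\step{Step 1}
Take a smooth projective fan $\Sigma$ that refines the normal fans of the numerators and denominators of the $\varphi^*x_i$.
Then $F$ is linear and unimodular on its cones, so $F(\Sigma)$ is a smooth fan.
Refining $\Sigma$, we may assume that both fans refine that of $\PP^d$, contain the rays $u_j$, and make the $y_j$ morphisms.
By the toric Chow lemma and \cite{dcp}, $F(\Sigma)$ becomes projective after blow-ups of strata.
The corresponding blow-ups keep $\Sigma$ projective.

Let $X,X'$ be defined by these two fans.
Then $\varphi\colon X\dashrightarrow X'$ is bijective on prime divisors, hence a pseudo-isomorphism.
At a corner it pulls toric coordinates back to toric coordinates times units, so it is a local isomorphism there.

\step{Step 2}
We identify divisors on $X$ and $X'$.
Let $H$ be ample on $X$ and $A$ ample on $X'$, with $A-H$ very ample on $X'$.
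A general $R\in|A-H|$ avoids the corners, so it contains no stratum of $D$ on $X$.
Hence $(X,D+2\varepsilon R)$ is log canonical for small rational $\varepsilon>0$.
For $0<\delta\ll\varepsilon$, take a general effective $\Q$-divisor $R'$ in the ample class $\varepsilon H+\delta D$, and put
\[
	\Delta=(1-\delta)D+\varepsilon R+R'.
\]
Then $(X,\Delta)$ is klt, $\Delta$ is big, and $K_X+\Delta\sim_\Q\varepsilon A$.

For a projective $\Q$-factorial klt pair with big boundary, the minimal model program with scaling exists and terminates \cite[Corollary~1.4.2]{bchm}.
Since $A$ is big and has no fixed component, every step is a flip.
The flips take place over the base locus of $|A|$, which avoids the corners.
On the last model $A$ is semiample and defines a small morphism to $X'$.
This morphism is an isomorphism because $X'$ is smooth.

\step{Step 3}
Let $X_i\to Z_i\leftarrow X_{i+1}$ be one of the flips.
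All three varieties are rational and have rational singularities.
So they are Cohen-Macaulay, and $H^1(\OO)=H^2(\OO)=0$.
Both morphisms are small, so the images of their exceptional loci have codimension at least three in $Z_i$.
Let $V_i$ be the complement of these images.
Removing a closed analytic set of codimension at least three from a Cohen-Macaulay space does not change $H^1(\OO)$ \cite{scheja}.
\end{proof}

Let $V$ be the open set on which all the flips are isomorphisms.

\begin{lemma}\label{lem:twistor}
For every formal deformation $\mathcal X$ of $(X,D)$, there are a formal deformation $\mathcal X'$ of $(X',D)$ and an isomorphism of pairs $\mathcal X|_V\cong\mathcal X'|_V$ extending $\varphi$.
This isomorphism matches the extensions of the line bundles in a subgroup of finite index of $\Pic X$.
\end{lemma}

\begin{proof}
Choose a basis $L_1,\dots,L_p$ of $\Pic X\otimes\Q$ consisting of divisors that are Cartier on every $X_i$.
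By normality, the Poisson bracket of $\omega$ is regular on every $X_i$.
We work in the analytic topology.
Let $\mathfrak m$ be the maximal ideal of $\C[[z]]=\C[[z_1,\dots,z_p]]$.

The bracket makes $\mathfrak m\OO[[z]]$ a sheaf of pronilpotent Lie algebras, hence a sheaf of groups by the Campbell-Hausdorff formula.
Let $\mathcal G$ be its quotient by the central subgroup $\bigoplus_a2\pi i\Z z_a$.
Modulo $\mathfrak m^2$, the group $\mathcal G$ is $(\OO^*)^p$.
Each further order is a central extension by a finite sum of copies of $\OO$.
Consequently, the torsor $(L_1,\dots,L_p)$ lifts order by order to a $\mathcal G$-torsor if $H^2(\OO)=0$, and any two lifts are isomorphic if $H^1(\OO)=0$.
By Lemma~\ref{lem:flips}, we get a lift on each $X_i$, and consecutive lifts are isomorphic on $V_i$.

The group $\mathcal G$ acts on $\OO[[z]]$ by Hamiltonian automorphisms, which preserve the components of $D$.
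So a torsor defines a formal deformation of the pair over $\C[[z]]$.
For $\gamma=\exp h$, put
\[
	l_a(\gamma)=\sum_{n\ge0}\frac{(\operatorname{ad}h)^n}{(n+1)!}\,\frac{\partial h}{\partial z_a}.
\]
This logarithmic derivative satisfies $l_a(\gamma\gamma')=l_a(\gamma)+\gamma\,l_a(\gamma')$, and $\exp l_a$ is well defined on $\mathcal G$.
So the torsor also defines an extension of each $L_a$.

We have obtained deformations of $(X,D)$ and $(X',D)$ that are isomorphic over $V$, together with the $L_a$.
The Kodaira-Spencer class of $\partial/\partial z_a$ is given by the Hamiltonian fields of the logarithms of the transition functions of $L_a$.
It corresponds to $L_a$ under Lemma~\ref{lem:ks}, up to a constant.
This deformation of $(X,D)$ is therefore versal, and the lemma follows by base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]\leavevmode
\step{Step 1}
Let $O$ be the local ring of $\mathcal C$ at $c^0$, and $\widehat O$ its completion.
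Apply Lemma~\ref{lem:twistor} to the family $\mathcal X$ of the $X_c$ over $\widehat O$.
By Lemma~\ref{lem:ks}, $\mathcal X'$ is the family $X'_{c'}$ for some $c'\in\mathcal C(\widehat O)$.

Sections over $V$ extend to the whole variety at every finite order, by Hartogs' theorem.
Thus a line bundle in the subgroup of Lemma~\ref{lem:twistor} has the same ring of sections on $\mathcal X$ and on $\mathcal X'$.
Taking an ample bundle from each side, we get rational maps between the two projective $\widehat O$-schemes.
They are regular along $V$ and mutually inverse on its formal neighborhood.
Hence they give an isomorphism $\widehat\varphi$ between open sets containing $V$.
By properness, the complements have codimension at least two in every fiber.

\step{Step 2}
We show that $\widehat\varphi$ is defined over $O$, up to a scaling.
An effective divisor on $\mathcal X'$ that is exceptional over $\PP^d$ is the only member of its linear system.
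The same is true of its transform on $\mathcal X$.
All line bundles on $\mathcal X$ are defined over $O$, so this transform is defined over $O$ by flat base change.
The components of $D$ are defined over $O$ as well.
Therefore the divisor of $\widehat\varphi^*x_i$ is defined over $O$.
After multiplication by a unit of $\widehat O$ with residue $1$, so is the function itself.
Such a multiplication only changes $c'$ by a scaling.

Now $c'_j$ is the value of $\widehat\varphi^*y_j$ on the transform of $E_j$.
Both the function and the divisor are defined over $O$, so $c'_j\in\operatorname{Frac}(O)\cap\widehat O=O$.
We thus obtain $\tau(c)=c'$ and pseudo-isomorphisms of pairs $\varphi_c\colon X_c\dashrightarrow X'_{\tau(c)}$ on a Zariski neighborhood of $c^0$.

The action of $\varphi_c$ on the Picard groups does not depend on $c$.
At each corner, $\varphi_c$ is a local isomorphism that matches the branches of $D$ in the same way as $\varphi$.
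So its tropicalization is $F$.
The form $\varphi_c^*\omega$ is logarithmic, hence has constant coefficients on $T$.
These coefficients are double residues at a corner, so $\varphi_c^*\omega=\omega$.

\step{Step 3}
The Kodaira-Spencer classes of $X_c$ and $X'_{\tau(c)}$ agree on the open set where $\varphi_c$ is an isomorphism.
Restriction to this set is injective on $H^1$ of a vector bundle, since the complement has codimension at least two.
By Lemma~\ref{lem:ks}, the composite of $\tau$ with the projection to $\mathcal A$ has constant logarithmic derivative, given by $\Phi^{-1}$.
A rational map of tori with constant logarithmic derivative is monomial.
As $\det\Phi=\pm1$, this proves (1).

\step{Step 4}
Consider pairs $(R,\chi)$, where $R$ is a real divisor on $U$ and $\chi$ is a positively homogeneous function on $\Z^d$.
We work modulo the span of the principal pairs $(\operatorname{div}f,\ u\mapsto\ord_uf)$, and we put $\varphi^*(R,\chi)=(\varphi^*R,\chi\circ F)$.
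Define the degree of a pair as the degree of the closure of $R\cap T$ in $\PP^d$, plus the sum of the values of $\chi$ on the $d+1$ rays of $\PP^d$.
It vanishes on principal pairs.
For a general hyperplane $H$, the degree of $(\varphi^*)^n(H,0)$ is $\deg\varphi^n$.

Represent $a\in\Pic U\otimes\R$ linearly by a combination $E(a)$ of the $E_j$.
Then
\[
	(H,0)\sim(E(a_0),\chi),\qquad\varphi^*(E(a),0)\sim(E(\Phi a),\chi_a),
\]
with $\chi_a$ linear in $a$.
The divisors involved avoid the corners.
So $\chi$ and $\chi_a$ are linear on the cones of $\Sigma$, and can be read off from linear equivalences on $X$.
By induction, $\deg\varphi^n$ is the sum of the values of
\begin{equation}\label{eq:degree}
	\chi\circ F^n+\sum_{k=0}^{n-1}\chi_{\Phi^ka_0}\circ F^{n-1-k}
\end{equation}
on the rays of $\PP^d$.
By Step~2, all these data are the same for every $\varphi_c$, and scalings do not affect them.
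This proves (2).

\step{Step 5}
Formula \eqref{eq:degree} shows that the dynamical degree is at most the maximum in (3).
Conversely, the coordinates of $F^n(u)$ are the numbers $\ord_u(x_i\circ\varphi^n)$, so $\|F^n\|=O(\deg\varphi^n)$.

Let $E$ be a component of some $E_j$.
The prime divisor $(\varphi^*)^nE$ is either another such component, or a hypersurface of $T$ along which some $x_i\circ\varphi^n$ has a zero or a pole.
In the second case its equation has degree $O(\deg\varphi^n)$.
The orders of this equation along the components of the $E_j$ determine its class in $\Pic U$, and they are also $O(\deg\varphi^n)$.
Hence $\|\Phi^n\|=O(\deg\varphi^n)$, which proves (3).
\end{proof}

\section{Conclusion}

For symplectic mappings of the plane, the linear evolution of parameters known from Sakai's theory does not depend on integrability.
It follows from confinement, and the dynamical degree is an eigenvalue of this evolution.
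This justifies full deautonomisation as a test.
It also explains why confinement alone finds only integrable mappings among those whose coefficients depend rationally and essentially on $n$.
For log-canonical forms, the linear evolution persists in every dimension.

The invariant form is used in an essential way throughout.
There are confining mappings that preserve no $2$-form \cite{bedfordkim}, and we have not decided whether Theorem~\ref{thm:rigid} holds without this hypothesis.
In higher dimensions, we have not treated forms of additive or elliptic type.

\begin{thebibliography}{99}

\bibitem{bedfordkim} E. Bedford and K. Kim, Dynamics of rational surface automorphisms: linear fractional recurrences, J. Geom. Anal. 19 (2009).

\bibitem{entropy} M. P. Bellon and C.-M. Viallet, Algebraic entropy, Comm. Math. Phys. 204 (1999).

\bibitem{bgm} M. Bershtein, P. Gavrylenko and A. Marshakov, Cluster integrable systems, $q$-Painlev\'e equations and their quantization, J. High Energy Phys. 2018, 77.

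\bibitem{bchm} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

\bibitem{dcp} C. De Concini and C. Procesi, Complete symmetric varieties II, Adv. Stud. Pure Math. 6 (1985).

\bibitem{sc} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, Phys. Rev. Lett. 67 (1991).

\bibitem{lyness} B. Grammaticos, A. Ramani and R. Willox, Deautonomising the Lyness mapping, arXiv:2603.24871.

\bibitem{ghk1} M. Gross, P. Hacking and S. Keel, Moduli of surfaces with an anti-canonical cycle, Compos. Math. 151 (2015).

\bibitem{ghk2} M. Gross, P. Hacking and S. Keel, Birational geometry of cluster algebras, Algebr. Geom. 2 (2015).

\bibitem{harbourne} B. Harbourne, Anticanonical rational surfaces, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{hv} J. Hietarinta and C. Viallet, Singularity confinement and chaos in discrete systems, Phys. Rev. Lett. 81 (1998).

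\bibitem{hitchin} N. Hitchin, Deformations of holomorphic Poisson manifolds, Mosc. Math. J. 12 (2012).

\bibitem{honeinoue} A. N. W. Hone and R. Inoue, Discrete Painlev\'e equations from Y-systems, J. Phys. A 47 (2014).

\bibitem{huybrechts} D. Huybrechts, Birational symplectic manifolds and their deformations, J. Differential Geom. 45 (1997).

\bibitem{kaledin} D. Kaledin, On the coordinate ring of a projective Poisson scheme, Math. Res. Lett. 13 (2006).

\bibitem{looijenga} E. Looijenga, Rational surfaces with an anti-canonical cycle, Ann. of Math. 114 (1981).

\bibitem{mase} T. Mase, Studies on spaces of initial conditions for non-autonomous mappings of the plane, J. Integrable Syst. 3 (2018), xyy010.

\bibitem{justification} T. Mase, R. Willox, B. Grammaticos and A. Ramani, Deautonomization by singularity confinement: an algebro-geometric justification, Proc. R. Soc. A 471 (2015).

\bibitem{mcmullen} C. T. McMullen, Dynamics on blowups of the projective plane, Publ. Math. IH\'ES 105 (2007).

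\bibitem{mcquillan} M. McQuillan, Division points on semi-abelian varieties, Invent. Math. 120 (1995).

\bibitem{namikawa} Y. Namikawa, Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst. Math. Sci. 44 (2008).

\bibitem{rains1} E. M. Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.

\bibitem{rains2} E. M. Rains, The birational geometry of noncommutative surfaces, arXiv:1907.11301.

\bibitem{redemption} A. Ramani, B. Grammaticos, R. Willox, T. Mase and M. Kanki, The redemption of singularity confinement, J. Phys. A 48 (2015).

\bibitem{sakai} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).

\bibitem{scheja} G. Scheja, Fortsetzungss\"atze der komplex-analytischen Cohomologie und ihre algebraische Charakterisierung, Math. Ann. 157 (1964).

\bibitem{smwg} A. Stokes, T. Mase, R. Willox and B. Grammaticos, Deautonomisation by singularity confinement and degree growth, J. Geom. Anal. 35 (2025), 65; arXiv:2306.01372.

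\bibitem{trouble} R. Willox, B. Grammaticos and A. Ramani, The trouble with deautonomising higher order maps, arXiv:2602.04147.

\end{thebibliography}

\end{document}
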